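# The Law of Stable Husbands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n$ girls and $n$ boys have independent random preferences. We show that the numbers of stable husbands of any fixed set of girls, each reduced by 1, behave like independent Poisson variables with mean $\ln n-2\ln\ln n$. Every joint probability is asymptotic to its Poisson value as long as the numbers are $o(\ln^2 n)$, and this range is best possible. It follows that the largest number of stable husbands of any girl is $e\ln n-(2e-\frac32)\ln\ln n+O(1)$ in probability, and we find its asymptotic distribution. We also prove that the number of stable matchings, divided by $n\ln n$, tends to $1/e$ in probability.

## 1. Introduction

In the marriage problem of Gale and Shapley [2], each of $n$ girls ranks $n$ boys and each boy ranks the girls. A matching of all of them is *stable* if it leaves no girl and boy who would both rather have each other. A boy is a *stable husband* of a girl if some stable matching marries the two. Here is a small instance:

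| Girl | Ranking | Boy | Ranking |
|---|---|---|---|
| Ada | $Q>P>R$ | Paul | $A>B>C$ |
| Bea | $P>Q>R$ | Quinn | $B>A>C$ |
| Cleo | $P>Q>R$ | Rolf | $A>C>B$ |

The stable matchings are $(AP,BQ,CR)$ and $(AQ,BP,CR)$. So Ada and Bea have two stable husbands each, and Cleo has one.

Now let the rankings be independent and uniformly random. Say that girl $g$ has $1+N_g$ stable husbands and that there are $S$ stable matchings. Knuth, Motwani, and Pittel [5] proved that $N_g$ lies between $(\frac12-\epsilon)\ln n$ and $(1+\epsilon)\ln n$ with probability tending to 1, and they asked how large $S$ typically is. Pittel [11] showed that $N_g$ is asymptotically normal, with mean and variance asymptotic to $\ln n$. Pittel, Shepp, and Veklerov [12] found the asymptotic value of $\Pr(N_g=k)$ for fixed $k$.

As for $S$, Pittel proved that $ES\sim e^{-1}n\ln n$ [10] and that $S\ge(n/\ln n)^{1/2}$ with probability tending to 1 [11]. Lennon and Pittel [7] proved that $ES^2\sim(e^{-2}+\frac12e^{-3})(n\ln n)^2$. They deduced that $S$ has order $n\ln n$ with probability at least $0.84$, and left open whether this probability tends to 1.

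Throughout the paper we write
$$L=\ln n,\qquad \lambda=L-2\ln L,\qquad p(k)=e^{-\lambda}\lambda^k/k!.$$
Theorem 1 says that, for any fixed number of girls,
$$\Pr(N_{g_1}=k_1,\dots,N_{g_r}=k_r)\sim p(k_1)\cdots p(k_r)$$
whenever all $k_i=o(L^2)$, and that this range cannot be extended. It contains the results on $N_g$ just quoted, and it reaches probabilities smaller than every power of $1/n$. The independence lets us treat all $n$ girls at once, in Theorem 2. Theorem 3 shows that $S/(n\ln n)\to1/e$ in probability, which settles the questions about $S$ in [5] and [7].

## 2. A continuous algorithm

Let the preferences come from numbers $u_{bh},v_{bh}\in(0,1)$. Boy $b$ prefers girls $h$ with smaller $u_{bh}$, and girl $h$ prefers boys $b$ with smaller $v_{bh}$. The $2n$ numbers with second index $h$ are the *data* of girl $h$. Each boy has a *level* $x_b$, initially 0, and $|x|=\sum_bx_b$ serves as time.

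**Phase 1.** The lowest-numbered free boy raises his level at unit speed. When it reaches $u_{bh}$ he proposes to $h$, who keeps only the best boy that has proposed to her. The phase ends at the time $T$ when nobody is free. The result is the boy-optimal stable matching $\mu$ [2, 8].

**Phase 2, for girl $g$.** Girl $g$ releases her partner and rejects all further proposals, while everybody else continues as before. The phase ends at the time $\kappa_g$ when the one free boy reaches level 1. We write $x^g(t)$ for the vector of levels at time $t\in[T,\kappa_g]$.

The $A_g$ boys who propose to $g$ in Phase 1 are *old*, and the others are *new*. A new boy $b$ *arrives* at the time $\tau_b$ when he proposes to $g$; put $\tau_b=\infty$ if he never does. An arriving boy is a *record* if $g$ prefers him to all old boys and all earlier arrivals.

This is Algorithm A of [5]. It is proved there (Section 2) that the stable husbands of $g$ are her partner in $\mu$ and the records. Thus $N_g$ is the number of records. Notice that $x^g$ depends on the data of $g$ only through Phase 1. Kupfer [6] uses similar independence to show that a girl who rejects everyone gets about $n/L$ proposals.

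## 3. The random model

From now on the numbers $u_{bh},v_{bh}$ are independent and uniform. An event holds *almost surely* (a.s.) if its probability tends to 1. It holds *very surely* (v.s.) if it fails with probability $O(e^{-cL^3})$ for every fixed $c$. Polynomially many very sure events hold together v.s. The symbol $\Lambda$ denotes a fixed power of $L$, not always the same one. We put
$$\eta=n^{-1/7},\qquad\delta=n^{-1/14}.$$

A partial matching $M$ is *internally stable* if no two matched people prefer each other to their partners. For a matched girl let $y_h(M)=v_{M(h),h}$. For every boy let
$$x_b(M)=\min\{u_{bh}: h\text{ is matched and }v_{bh}\le y_h(M)\},$$
with $\min\emptyset=1$. If $M$ is internally stable and $b$ is matched, this is $u_{b,M(b)}$. Put $X(M)=\sum x_b(M)$ and $Y(M)=\sum y_h(M)$.

Our first lemma is a form of Pittel's law of the hyperbola [11]. We prove it from Knuth's integral [4], because we need partial matchings and a smaller failure probability.

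**Lemma 1.** *Fix $d$. V.s. every internally stable matching with at least $n-d$ couples satisfies*
$$\frac L2\le X,Y\le\frac{3n}L,\qquad\Bigl|\frac{XY}n-1\Bigr|\le n^{-1/3},\qquad x_b\le\frac{L^5X}n,\qquad y_h\le\frac{L^5Y}n\tag1$$
*for all boys $b$ and matched girls $h$. V.s. every complete stable matching also satisfies, with relative errors at most $1/L$,*
$$\sum_bx_b^2\sim\frac{2X^2}n,\qquad\sum_hy_h^2\sim\frac{2Y^2}n,\qquad\sum_{(b,h)\in M}x_by_h\sim1.\tag2$$

*Proof.* Fix $m\ge n-d$ boys and $m$ girls, and for now let $X$ count only these boys. Number the couples of a matching from 1 to $m$. Given $x$ and $y$, it is stable with probability
$$\prod_{i\ne j}(1-x_iy_j)\le\prod_je^{-y_j(X-x_j)}.$$
There are $m!$ matchings, and $X$ has density at most $X^{m-1}/(m-1)!$.

Integration over $y$ gives $\prod_j\phi(X-x_j)$, where $\phi(s)=(1-e^{-s})/s$. Since $-\phi'/\phi\le\frac12$, this is at most $e^{X/2}\phi(X)^m$. So the expected number of stable matchings with $X<L/2$ is at most
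$$m\int_0^{L/2}e^{X/2}(1-e^{-X})^m\,\frac{dX}X\le n^2(1-n^{-1/2})^{m-1}.$$

When $X\ge L/2$, let $y$ range over $(0,\infty)^m$. The integrand is $\prod_j(X-x_j)^{-1}\le e^2X^{-m}$ times the density of $y_j=c_jE_j/X$. Here the $E_j$ are independent standard exponentials and $c_j=X/(X-x_j)$, so that $1\le c_j\le2$ and $\sum c_j\le m+2$. Hence the expected number of such stable matchings with a given property is at most $e^2nL$ times the largest probability, over $x$, that these $y_j$ have the property.

V.s. $\max E_j\le L^4/2$. Hoeffding's inequality for the truncated variables gives, v.s., $\sum c_jE_j=m+o(n^{2/3})$ and $\sum c_j^2E_j^2=2m+o(n^{2/3})$. This proves the claims about $XY$ and $y$. The claims about $x$ follow by exchanging the sexes. Once $x_j\le L^5X/n$ is known, the same argument applies to $\sum x_jy_j=\sum(x_j/X)c_jE_j$.

Finally, the numbers belonging to an unmatched boy $b$ are independent of all this, so $x_b>L^4/Y$ has conditional probability at most $e^{-L^4}$. Including the unmatched boys therefore changes $X$ by a factor $1+O(L^4/n)$. ∎

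## 4. Preliminaries: nearly a chain

Let $H$ be a set of all but $d$ girls, with $d$ fixed. Let $\mathcal M_H$ be the family of internally stable matchings whose matched girls are exactly those of $H$. Call $H$ *regular* if (1) holds for every internally stable matching that has at least $n-2d$ couples and uses only girls of $H$. This is a very sure event, determined by the data of $H$.

The next lemma combines Conway's lattice operations [4] with the strict convexity of the hyperbola. It is the main tool for Theorem 1.

**Lemma 2.** *Let $H$ be regular. Give each girl her best partner from a nonempty subfamily of $\mathcal M_H$. The result, called the join, is in $\mathcal M_H$. Its value of $X$ is at most $1+\eta$ times the largest value in the subfamily.*

*Proof.* First take two matchings $M,M'$, with values $x,y$ and $x',y'$. If a boy $b$ is matched in both and prefers $h=M(b)$ to $M'(b)$, then $h$ prefers $M'(h)$ to $b$, since otherwise they would block $M'$. The same holds with $M$ and $M'$ exchanged.

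It follows that no boy is chosen twice in the join $M^\vee$. A pair blocking $M^\vee$ would block the matching from which the boy's partner was taken. So $M^\vee\in\mathcal M_H$.

Next give every boy who is matched in both $M$ and $M'$ the better of his two partners. Each girl chosen receives the worse of her two partners, so this is a matching $M^\wedge$, with at least $n-2d$ couples. A pair blocking $M^\wedge$ would block the matching from which the girl's partner was taken. So (1) applies to $M^\wedge$.

Apart from $O(1)$ people, $M^\vee$ has values $\max(x,x'),\min(y,y')$, and $M^\wedge$ has values $\min(x,x'),\max(y,y')$. By (1), the exceptional people contribute a fraction $O(L^5/n)$ of each sum. So, up to factors $1+O(n^{-1/3})$,
$$X^\wedge+X^\vee=X+X',\qquad\frac1{X^\wedge}+\frac1{X^\vee}=\frac1X+\frac1{X'},$$
the second equation coming from the sums $Y$. Dividing, we get $X^\wedge X^\vee=XX'$ up to such a factor. Hence $(X^\vee-X^\wedge)^2=(X-X')^2+O(n^{-1/3})(X+X')^2$, and
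$$X^\vee\le\bigl(1+O(n^{-1/6})\bigr)\max(X,X').$$

For a general subfamily, $n$ members suffice, one for each girl. Joining them along a balanced binary tree loses this factor only $O(L)$ times. ∎

**Lemma 3.** *If $H$ is regular, its data determine a continuous nondecreasing path $\xi(s)\in[0,1]^n$, $0\le s\le n$, such that $|\xi(s)|=s$, $\xi_b(s)\le L^5s/n$, and*
$$x(M)\le\xi\bigl((1+\eta)X(M)\bigr)\qquad\text{for all }M\in\mathcal M_H.$$
*Suppose the girls of $H$ act normally in a proposal process, and at some moment all of them hold boys. Then these couples form a matching $M\in\mathcal M_H$, and the level vector $x$ satisfies*
$$x\le x(M)\le\xi\bigl((1+2\eta)|x|\bigr),\qquad|x|\le X(M)\le(1+\eta/2)|x|.\tag3$$

*Proof.* Let $J(t)$ be the join of all $M\in\mathcal M_H$ with $X(M)\le t$. The finitely many vectors $x(J(t))$ increase with $t$. Let $\xi$ be the polygonal path from $0$ through these vectors to $(1,\dots,1)$, parametrized by the sum of its coordinates. The first claims follow from (1) and Lemma 2.

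In a proposal process, every girl of $H$ whom $b$ has reached holds him or a better boy. So $M$ is internally stable and $x_b\le x_b(M)$, with equality for the boys matched in $M$. Each of the other $d$ boys has $x_b(M)\le L^5X(M)/n$. ∎

Let $I_1,I_2,\dots$ be independent indicators with $\Pr(I_i=1)=1/i$. They mark the records of a randomly ordered list. For each $k$ we use the parameter
$$z=\max(k,1)/\lambda.$$
By the tail inequalities of [5], the left side of (4) below bounds $\Pr(\sum_{a<i\le K}I_i\ge k)$ if $z\ge1$, and it bounds $\Pr(\sum_{a<i\le K}I_i\le k)$ if $z<1$.

**Lemma 4.** *For each $\epsilon>0$ there is $\theta>0$ such that, for large $n$,*
$$z^{-k}\prod_{a<i\le K}\Bigl(1+\frac{z-1}i\Bigr)\le n^\epsilon p(k)\tag4$$
*whenever $k\le\theta L^2$, $0\le a\le L^{10}$, and $n/L^6\le K\le4n/L$.*

*Proof.* By Stirling's formula, $z^{-k}e^{\lambda(z-1)}\le\Lambda p(k)$. If $z<1$, the product is at most $((a+1)/(K+1))^{1-z}\le\Lambda e^{\lambda(z-1)}$. If $z\ge1$, it is at most
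$$\frac{\Gamma(K+z)}{\Gamma(z)\,K!}\le\frac{(5n/L)^{z-1}}{\Gamma(z)}\le e^{\lambda(z-1)}\,z\Bigl(\frac{5eL}z\Bigr)^z.$$
Since $z\le2\theta L$, the last power is at most $n^{\epsilon/2}$ when $\theta$ is small. ∎

## 5. Probabilistic lemmas

Fix a set $R$ of $r\ge1$ *special* girls, and let $H$ consist of the others. Take $\epsilon=1/(200r)$ in Lemma 4, and fix integers $0\le k_g\le\theta L^2$ for $g\in R$. An error is *negligible* if it is $O\bigl(n^{-1/200}\prod_gp(k_g)\bigr)$. The failure probability of a very sure event is negligible.

Let $\mathcal F$ be the $\sigma$-field generated by the data of $H$. It determines $\xi$ and the numbers
$$t_0=\min X(M),\qquad s_0=(1+2\delta)t_0,\qquad\beta=\min Y(M),$$
$$\alpha=\max\{Y(M):x_b(M)=1\text{ for some }b\},$$
where $M$ ranges over $\mathcal M_H$.

Let $\mathcal G$ be generated by $\mathcal F$, the course of Phase 1, and each special girl's ranking of her old boys. Given $\mathcal G$, the data of different special girls are independent. For the new boys of $g$, the $u_{bg}$ are independent and uniform on $(x_b(\mu),1)$. The $v_{bg}$ are independent of these, and they are independent uniform numbers conditioned only on their order among the old boys.

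**Lemma 5.** *There are random variables $G,G'$ such that $L+G$ and $L+G'$ are distributed as the largest and the $(r+1)$st largest of $n$ independent standard exponentials, and v.s.*
$$T=L+G+O(\delta),\qquad\beta=L+G'+O(\delta).$$
*V.s. $T\le L^4$ and $A_g\le L^{10}$. Also $\Pr(\alpha>L+t)\le2e^{-t}$ for $0\le t\le L$.*

*Proof.* We use Wilson's coupon-collector argument [13]. On the clock $\sum_b-\ln(1-x_b)$, the girls receive their first proposals at independent standard exponential times. Phase 1 ends at the largest of these, $L+G$, which is v.s. at most $L^4$. By (1), $x_b(\mu)\le L^9/n$, so the clock differs from $T$ by $O(\Lambda/n)$. Old boys have $u_{bg}\le L^9/n$, which gives the bound on $A_g$.

Now let the girls of $H$ propose to all $n$ boys. This process ends when $n-r$ boys have received proposals, at clock time $L+G'$. No girl $h$ is ever rejected by $M(h)$ for any $M\in\mathcal M_H$, because the first such rejection would exhibit a pair blocking $M$. So the outcome attains $\beta$, and (1) applies as before.

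For the last claim, fix $b$ and consider all $M\in\mathcal M_H$ that omit $b$ and have $Y(M)>L+t$. Their join $J$ does not depend on the numbers belonging to $b$. When $H$ is regular, Lemma 2 and (1) give $Y(J)\ge(1-2\eta)(L+t)$. If $x_b(M)=1$ for one of these $M$, then $v_{bh}>y_h(J)$ for all $h\in H$, which has conditional probability at most $e^{-Y(J)}$. Now sum over $b$. ∎

The next lemma shows that the special girls have almost no influence on the length of Phase 1.

**Lemma 6.** *With probability $1-O(\delta\Lambda)$, we have $s_0=T+O(\delta\Lambda)$, and the old boys of each special girl $g$ are exactly those with $u_{bg}\le\xi_b(s_0)$.*

*Proof.* We first show that $T\le(1+\delta)t_0$ with probability $1-O(\delta\Lambda)$. We may assume $T\ge L-2\ln L$, by Lemma 5. The last girl to receive a first proposal is special with probability $r/n$, so consider the event that she is a given $h\in H$.

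Run Phase 1 with $h$ rejecting everyone. The levels $x^h(t)$ do not depend on her data, and they agree with Phase 1 until she is first asked. Let $t_1$ be the time at which all other girls first hold boys, and let $\xi'$ be the path for $H\setminus\{h\}$, which is v.s. regular. Suppose that $h$ is last and $T>(1+\delta)t_0$. Choose $t=t_1(1+\delta/2)^i$, with $i\ge0$, so that $t<T\le(1+\delta/2)t$. Then $u_{bh}>x^h_b(t)$ for every $b$.

Let $M$ attain $t_0$, let $b=M(h)$, and let $M'$ be $M$ without this couple. Then $u_{bh}\le x_b(M')$, and $X(M')\le(1+\eta)t_0$ by (1). Lemma 3 gives $u_{bh}\le\xi'_b(t)$.

By (3) we have $x^h(t)\le\xi'((1+2\eta)t)$. So for each $t$, given the data of the other girls, the two conclusions about the numbers $u_{bh}$ have joint probability at most
$$\sum_b\bigl(\xi'_b((1+2\eta)t)-x_b^h(t)\bigr)\prod_{b'\ne b}\bigl(1-x^h_{b'}(t)\bigr)\le2\eta t\,e^{1-t}.$$
The sum over the possible $t\ge L-2\ln L-1$ is $O(\eta L^2/(\delta n))$. The sum over $h$ is then $O(\delta L^2)$.

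By (3) we also have $t_0\le(1+\eta)T$. Hence $s_0=T+O(\delta\Lambda)$ and $x(\mu)\le\xi(s_0)$, so every old boy has $u_{bg}\le\xi_b(s_0)$. Given $\mathcal G$, the expected number of new boys with this property is at most $2(s_0-T)$. ∎

For the rest of this section we condition on $\mathcal G$. We assume that $H$ is regular, that $T\le L^4$, and that all $A_g\le L^{10}$.

Phase 2 for one special girl depends on the data of the others, so we compare it with a process that does not. Let $\zeta(s)$, for $T\le s\le n$, move linearly from $x(\mu)$ to $\xi((1+2\eta)T)$ and then follow $\xi$, with $|\zeta(s)|=s$. For a new boy $b$ of $g$, let $\sigma_b$ be the time at which $\zeta_b$ reaches $u_{bg}$. By (3),
$$x^g(t)\le\zeta\bigl((1+2\eta)t\bigr),\qquad\text{hence}\qquad\sigma_b\le(1+2\eta)\tau_b.$$
The $\sigma_b$ are independent, and their densities sum to at most 2.

The *reference list* of $g$ consists of her old boys, followed by her new boys in order of $\sigma_b$. Let $i_b$ be the position of $b$ in this list. A *reference record* is a new boy whom she prefers to all his predecessors in the list. Put
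$$K^-=\lfloor(1-3\delta)n/\alpha\rfloor,\qquad K^+=\lceil(1+3\delta)n/\beta\rceil.$$
By (1), $n/(2L^5)\le K^-\le K^+\le3n/L$. Let $N_g^\pm$ count the reference records among the first $K^\pm$ entries.

We use three more terms for new boys.

- Boy $b$ is *low* if $v_{bg}\le L^5/\sigma_b$.
- He is *late* if $(1+\delta)\sigma_b<\min(\tau_b,\kappa_g)$.
- Boys $b$ and $b'$ are *close* if $|\ln(\sigma_b/\sigma_{b'})|\le2\delta$.

A low boy is *troublesome* if he is late or is close to another low boy. Let $j_g$ be the number of troublesome boys.

**Lemma 7.** *The following hold v.s. Every new boy satisfies*
$$|i_b-\sigma_b|\le L^{11}\sqrt{\sigma_b}.\tag5$$
*We have $j_g\le L^7$ and $N_g^-\le N_g+j_g$. Deleting the troublesome boys from the first $K^+$ entries leaves a list with at least $N_g-j_g$ reference records. In particular, $N_g^-\le N_g\le N_g^+$ if $j_g=0$.*

*Proof.* The expected number of new boys with $\sigma_b\le s$ is $s-T+O(\Lambda s/n)$, so Chernoff's bound gives (5). The expected number of low boys is at most $2L^6$, so v.s. $j_g\le L^7$.

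An arriving boy $b$ who is not low has $\sigma_b>L^5$, so $\tau_b\ge\sigma_b/2\ge2T$. Condition on $u_{bg},v_{bg}$ and on the data of the other girls. The expected number of earlier arrivals with $v$-value below $L^5/\sigma_b$ is then at least $L^5/6$, so v.s. $b$ is not a record. The same argument applies to the reference list. Thus v.s. all records of both kinds are low.

At time $\kappa_g$ the free boy has been rejected by all of $H$, so the matching in (3) has $\beta\le Y(M)\le\alpha$. Therefore
$$(1-2\eta)n/\alpha\le\kappa_g\le(1+2\eta)n/\beta.$$
By (5), every arriving boy has $i_b\le K^+$, and every new boy with $i_b\le K^-$ has $(1+\delta)\sigma_b<\kappa_g$.

Let $b$ be a record who is not troublesome. Suppose some new boy $b'$, also not troublesome, has $\sigma_{b'}<\sigma_b$ and $v_{b'g}<v_{bg}$. Then $b'$ is low, so he is neither late nor close to $b$. Now $(1+\delta)\sigma_{b'}<\sigma_b/(1+2\eta)\le\tau_b\le\kappa_g$, and so $\tau_{b'}<\tau_b$. This is impossible. Hence $b$ is a reference record after the deletion.

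Conversely, let $b$ be a reference record who has $i_b\le K^-$ and is not troublesome. Then $\tau_b\le(1+\delta)\sigma_b$. If $b$ were not a record, some better record $b'$ would arrive earlier, and $\sigma_{b'}\le(1+2\eta)(1+\delta)\sigma_b$. Since $b'$ is low, he is not close to $b$, so $\sigma_{b'}<\sigma_b$. This is impossible too. ∎

The events of Theorem 1 can be much less likely than the presence of a troublesome boy. We therefore need to show that trouble stays rare even when those events occur.

**Lemma 8.** *Up to negligible errors, the probability that $N_g=k_g$ for all $g\in R$ lies between*
$$\Pr(N_g^-=N_g^+=k_g\text{ for all }g\in R)\quad\text{and}\quad\Pr(N_g^-\le k_g\le N_g^+\text{ for all }g\in R).$$

*Proof.* Fix $g$, write $k=k_g$, and let $z$ be the parameter of Lemma 4. For $1\le j\le L^7$, let $\mathcal E_g(j)$ be the event that (5) holds and that

- if $z\ge1$: deleting some set $D$ of at most $j$ low boys from the first $K^+$ entries leaves at least $k-j$ reference records;
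- if $z<1$: $N_g^-\le k+j$.

This event depends only on $\mathcal G$ and the data of $g$.

Condition on numbers $u_{bg}$ that satisfy (5). Then $\sigma_b/\Lambda\le i_b\le\Lambda\sigma_b$, and $\sum_b1/\sigma_b\le\Lambda$. We claim that every set $B$ of at most $2j$ new boys satisfies
$$\Pr\bigl(\mathcal E_g(j),\text{ and all of }B\text{ are low}\bigr)\le\Lambda^jn^\epsilon p(k)\prod_{b\in B}\sigma_b^{-1}.\tag6$$

Suppose $z\ge1$. Deleting $B\cup D$ leaves at least $k-3j$ reference records. For given $D$, this has probability at most $z^{3j}n^\epsilon p(k)$ by (4), and it is independent of whether the deleted boys are low. The sum over $D$ of the probability that they are low is at most
$$\Bigl(1+\sum_bL^5/\sigma_b\Bigr)^j\prod_{b\in B}(L^5/\sigma_b).$$

Suppose $z<1$. Sum over the ways to split $B$ into a set $B_1$ of reference records counted by $N_g^-$ and a remainder $B_2$. Deleting $B_2$ does not change which boys are counted. The boys of $B_2$ are low with probability at most $\prod_{B_2}(L^5/\sigma_b)$, independently of the shortened list. In that list a boy of $B_1$ has position at least $i_b/(2j+1)\ge\sigma_b/\Lambda$. Also $E(I_iz^{I_i})\le i^{-1}E(z^{I_i})$. So by (4), the probability that all of $B_1$ are records and the count is at most $k+j$ is at most $z^{-j}n^\epsilon p(k)\prod_{B_1}(\Lambda/\sigma_b)$. Since $1/L\le z\le L$, (6) follows in both cases.

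Taking $B=\emptyset$ gives $\Pr(\mathcal E_g(j)\mid\mathcal G)\le\Lambda^jn^\epsilon p(k)$.

Now condition also on the data of all the other girls. This fixes $x^g$ and $\kappa_g$ without changing the law of the data of $g$. If $b$ is late and $s\le\sigma_b\le t=(1+\delta)s$, then $t<\kappa_g$ and
$$x_b^g(t)<u_{bg}\le\zeta_b\bigl((1+2\eta)t\bigr).$$
These intervals have total length $2\eta t$, and $O(L/\delta)$ windows $[s,t]$ cover $[T,n]$. Hence
$$\sum_bE\frac{[b\text{ is late}]}{\sigma_b}=O(\delta L).$$
The bound on the densities of the $\sigma_b$ gives
$$\sum_{b\ne b'}E\frac{[b,b'\text{ are close}]}{\sigma_b\sigma_{b'}}=O(\delta L).$$

If $j_g\ge j$, there are either $\lceil j/6\rceil$ late low boys or $\lceil j/6\rceil$ disjoint close pairs of low boys. Summing (6) over these sets $B$, we find that the event $\mathcal E_g(j)\cap\{j_g\ge j\}$ has conditional probability at most $(\Lambda\delta^{1/6})^jn^\epsilon p(k)$.

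Finally let $j=\max_gj_g$. If $j=0$, Lemma 7 gives the inclusions we want. If $j\ge1$, then each of the events "all $N_g=k_g$" and "all $N_g^-=N_g^+=k_g$" implies $\mathcal E_g(j)$ for every $g$, again by Lemma 7. Apply the last estimate to a girl with $j_g=j$, and the estimate with $B=\emptyset$ to the others. The total probability is at most
$$\sum_{j\ge1}r\,(\Lambda\delta^{1/6})^j\,n^{r\epsilon}\prod_gp(k_g).$$
This is negligible, because $\delta^{1/6}=n^{-1/84}$. ∎

## 6. The main theorem

**Theorem 1.** *For every fixed $r$ there is $\theta>0$ such that, for any $r$ distinct girls and all integers $0\le k_1,\dots,k_r\le\theta L^2$,*
$$\Pr(N_{g_1}=k_1,\dots,N_{g_r}=k_r)=\Bigl(1+O\Bigl(\frac{k_1+\dots+k_r+L}{L^2}\Bigr)\Bigr)\,p(k_1)\cdots p(k_r).$$
*The range $o(L^2)$ for asymptotic equality is best possible: if $r=1$, $k\le\theta L^2$, and $k/L\to\infty$, then for large $n$*
$$\Pr(N_g=k)\le\Bigl(1-\frac k{10L^2}\Bigr)p(k).$$

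*Proof.* Consider the sums $\sum_{a<i\le K^-}I_i$ and $\sum_{a<i\le K^+}I_i$. Let $f_g^-(a)$ be the probability that both equal $k_g$. Let $f_g^+(a)$ be the probability that $k_g$ lies between them, inclusive. By Lemma 8, our probability lies between $E\prod_gf_g^-(A_g)$ and $E\prod_gf_g^+(A_g)$, up to negligible errors.

By (4), $f_g^\pm(a)\le n^\epsilon p(k_g)$ for $a\le L^{10}$. So changes confined to an event of probability $O(\delta\Lambda)$ are negligible. By Lemma 6 we may replace $A_g$ by the number of boys with $u_{bg}\le\xi_b(s_0)$. Given $\mathcal F$, these numbers are independent. Each is within total variation distance $\sum_b\xi_b(s_0)^2\le\Lambda/n$ of a Poisson variable with mean $s_0$. It remains to estimate $E\prod_gF_g^\pm$, where $F_g^\pm$ is the average of $f_g^\pm(a)$ under this Poisson law.

Put $Z=|G|+|G'|+\max(\alpha-L,0)$. By Lemma 5, $\Pr(Z>t)=O(e^{-t/3})$ for $t\le L$. We may therefore restrict the expectation to the event $\Omega$ on which $H$ is regular, the conclusions of Lemmas 5 and 6 hold, and $Z\le L/4$. We have $E(e^{Z/4};\Omega)=O(1)$.

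Put $t^\pm=(1\pm\delta)K^\pm$ and $\lambda^\pm=\ln(t^\pm/s_0)$. On $\Omega$,
$$\lambda^\pm-\lambda=O\Bigl(\frac{1+Z}L\Bigr),\qquad\lambda^+-\lambda=-\frac{G+G'}L+O\Bigl(\frac{1+Z^2}{L^2}\Bigr).\tag7$$

To compute $F_g^\pm$, take a Poisson process of unit intensity on $(0,\infty)^2$, with points $(t,v)$. Let $m(t)$ be the least $v$ seen by time $t$. Then $m(t)$ is exponential with mean $1/t$. By lack of memory, $m$ has independent increments when read backward in time. Its jumps occur at rate $dt/t$, and a jump at time $t$ has an exponential size with mean $1/t$. Let $W^\pm$ count the jumps in $(s_0,t^\pm]$. Then $W^-$ and $W^+-W^-$ are independent Poisson variables with means $\lambda^-$ and $\lambda^+-\lambda^-$.

The points with $v<1$, in order of time, realize the indicators $I_i$. The number $a$ of them before $s_0$ is Poisson with mean $s_0$, and it is independent of the $I_i$. V.s. point number $K^-$ comes after $t^-$ and point number $K^+$ comes before $t^+$. If moreover $a\ge1$, that is, if $m(s_0)<1$, then both of our sums lie between $W^-$ and $W^+$.

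Writing $k=k_g$, we have
$$\Pr(W^-\le k\le W^+)\le\sum_{i\le k}e^{-\lambda^-}\frac{(\lambda^-)^i}{i!}\frac{(\lambda^+-\lambda^-)^{k-i}}{(k-i)!}=e^{-\lambda^-}\frac{(\lambda^+)^k}{k!},$$
$$\Pr(W^-=W^+=k)=e^{-\lambda^+}\frac{(\lambda^-)^k}{k!}.$$
The case $a=0$ contributes at most $e^{-s_0}n^\epsilon p(k)$ to $F_g^+$. For the lower bound, Markov's inequality gives
$$\Pr\bigl(m(s_0)\ge1\mid W^-=W^+=k\bigr)\le\frac{1+k/\lambda^-}{s_0}=O\Bigl(\frac{k+L}{L^2}\Bigr).$$

Put $\omega=(L+\sum_gk_g)/L^2$. By (7) there is a constant $c$, depending only on $r$, such that on $\Omega$
$$1-c\omega(1+Z)\le\prod_g\frac{F_g^-}{p(k_g)}\le\prod_g\frac{F_g^+}{p(k_g)}\le e^{c\omega(1+Z)}.$$
Choose $\theta$ so small that $c\omega\le\frac18$. Taking expectations proves the first assertion.

When $r=1$, the second estimate in (7) gives
$$\frac{F_g^+}{p(k)}\le\exp\Bigl(-\frac{k(G+G')}{\lambda L}+O\Bigl(\frac{1+Z^2}L\Bigr)\Bigr),$$
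and the exponent is also $O(\omega(1+Z))$. Now $EG\to\gamma$ and $EG'\to\gamma-1$, where $\gamma$ is Euler's constant. Hence
$$\frac{\Pr(N_g=k)}{p(k)}\le1-\bigl(2\gamma-1+o(1)\bigr)\frac k{L^2}+O\Bigl(\frac1L+\frac{k^2}{L^4}\Bigr).$$
Since $2\gamma-1>0.15$, the second assertion follows for small $\theta$. ∎

**Theorem 2.** *If $k=k(n)$ satisfies $np(k)\to\infty$, then a.s. $(1+o(1))np(k)$ girls have exactly $k+1$ stable husbands. In particular, a.s. $(1+o(1))\ln^2n$ girls have only one. Furthermore, uniformly over all integers $k$,*
$$\Pr(\text{no girl has more than }k\text{ stable husbands})=\exp\bigl(-c_0e^{m_n-k}\bigr)+o(1),$$
*where*
$$m_n=e\ln n-\bigl(2e-\tfrac32\bigr)\ln\ln n,\qquad c_0=\frac1{(1-e^{-1})\sqrt{2\pi e}}.$$

*Proof.* The condition $np(k)\to\infty$ forces $k\le3L$. So the first claim follows from Theorem 1 with $r=1,2$ and Chebyshev's inequality.

Now let $k-m_n$ be bounded, and put $q=\sum_{i\ge k}p(i)$. Stirling's formula gives
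$$nq\sim\frac{np(k)}{1-e^{-1}}\sim\frac{L^2e^{e\lambda-k}}{(1-e^{-1})\sqrt{2\pi e\lambda}}\sim c_0e^{m_n-k}.$$
The variable $N_g$ is stochastically at most $I_1+\dots+I_n$, so $\Pr(N_g>L^{3/2})\le(n+1)2^{-L^{3/2}}$. Summing Theorem 1 over $k\le k_i\le L^{3/2}$ shows that the number of girls with $N_g\ge k$ has $r$th factorial moment asymptotic to $(nq)^r$, for every fixed $r$. This number is therefore asymptotically Poisson. Monotonicity in $k$ gives the uniformity. ∎

## 7. The number of stable matchings

The second moment of $S$ is too large to prove concentration. We shall see that the excess comes from pairs of nearby matchings, and that discarding a small fraction of the matchings removes it. In this section all matchings are complete, and some letters are reused.

Let $\Omega_0$ be the event that all stable matchings satisfy (1) and (2) and have a couple in common. It holds a.s., by Lemma 1 and Theorem 2. We use two published results: $ES\sim nL/e$ [10] and $ES^2=O(n^2L^2)$ [7]. By the Cauchy–Schwarz inequality, they imply $E(S;\Omega_0)\sim nL/e$.

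Two stable matchings $M,M'$ differ on disjoint cycles. On an *up* cycle all boys prefer $M$ and all girls prefer $M'$. On a *down* cycle the reverse holds. Every cycle is of one of these kinds, and switching $M$ along all up cycles, or along all down cycles, gives a stable matching [4]. The pair has *type* $(k,l)$ if $k$ boys lie on up cycles and $l$ on down cycles. On $\Omega_0$ we have $m=n-k-l\ge1$.

We bound the expected number of pairs by the two-matching integral that underlies [7]. Fix $M$, $M'$ and the directions of their cycles, and put
$$a_b=\min(x_b,x_b'),\quad c_h=\min(y_h,y_h'),\quad p_b=|x_b-x_b'|,\quad q_h=|y_h-y_h'|.$$
Let $A=\sum a_b$ and $C=\sum c_h$. Let $P,Q$ be the sums of $p_b,q_h$ over the up cycles, and $P',Q'$ the sums over the down cycles. Given these values, both matchings are stable exactly when each $(u_{bh},v_{bh})$ with $(b,h)\notin M\cup M'$ avoids a union of two rectangles. That union has area $w_{bh}=x_by_h+x_b'y_h'-a_bc_h$, and
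$$\sum_{b,h}w_{bh}=C(A+P+P')+Q(A+P')+Q'(A+P).$$

Write the conditional probability of stability as $\Theta\exp(-\sum_{b,h}w_{bh})$. Call the values *admissible* if both matchings satisfy (1) and (2), and $L/2\le A\le A+P+P'\le3n/L$. On $\Omega_0$ they are admissible, because $A$ and $A+P+P'$ are the values of $X$ for the two switched matchings. So we may set $\Theta=0$ for other values. Admissible values have $w_{bh}\le3L^{10}/n$, and therefore
$$\ln\Theta\le\sum_{(b,h)\in M\cup M'}w_{bh}-\frac12\sum_{b,h}w_{bh}^2+o(1).\tag8$$
By (2) and Cauchy–Schwarz, $\Theta\le e^9$.

Let $d_k$ be the proportion of derangements among the permutations of $k$ objects. Let $\Gamma_k,\Gamma_l,\Gamma_m$ be independent gamma variables with the indicated shapes, where $\Gamma_0=0$.

**Lemma 9.** *The expected number of ordered pairs of type $(k,l)$ on $\Omega_0$ is at most*
$$\frac{n^2}m\,d_kd_l\int_{L/2}^{3n/L}E\bigl[\Theta\,(1+s)^{-l}(1+s')^{-k}\bigr]\,\frac{dA}A.\tag9$$
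*Here the pair of matchings is uniform among those of this type, $s=P/A=\Gamma_k/\Gamma_m$, and $s'=P'/A=\Gamma_l/\Gamma_m$. The vectors with sums $A,C,P,Q,P',Q'$, each divided by its sum, are uniform on their simplices and independent of each other and of the sums. If the cycle structure is restricted, $d_k$ becomes the corresponding proportion of permutations.*

*Proof.* Integrating $\exp(-\sum w_{bh})$ over all positive $c_h$ and $q_h$ gives $(A+P+P')^{-n}(A+P')^{-k}(A+P)^{-l}$, and makes these variables independent exponentials. The variables $a_b$ and $p_b$ contribute the volume element
$$\frac{A^{n+k+l-1}s^{k-1}s'^{\,l-1}}{(n-1)!\,(k-1)!\,(l-1)!}\,dA\,ds\,ds'.$$
(Omit the factors for $s$ if $k=0$, and those for $s'$ if $l=0$.) The function
$$\frac{s^{k-1}s'^{\,l-1}(1+s+s')^{-n}}{(k-1)!\,(l-1)!}$$
is $(m-1)!/(n-1)!$ times the density of $(\Gamma_k/\Gamma_m,\Gamma_l/\Gamma_m)$. Finally, there are $n!^2d_kd_l/m!$ choices of $M$, $M'$, and the directions. ∎

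Call a pair *far* if $X'/X$ or $X/X'$ is at least $L^{20}$, and *near* otherwise. Note that $X'/X=(1+s)/(1+s')$.

**Lemma 10.** *The expected number of ordered far pairs on $\Omega_0$ is at most $(1+o(1))(nL/e)^2$.*

*Proof.* By symmetry it suffices to obtain half this bound for the pairs with $X'/X\ge L^{20}$. These have $1+s\ge L^{20}$. So by (9), the types with $l\ge2$ contribute $o(n^2)$. The types with $l=0$ and $m>n/L$ contribute $O(n^2L\ln L)$.

Let $l=0$ and $m\le n/L$, so that $d_k\to1/e$. Here $x=a$, $x'=a+p$, $y'=c$, and $y=c+q$. For admissible values we have $P\sim X'$, $Q\sim Y$, and $a_bc_h\le2L^{-10}/n$. So the term $a_bc_h$ in $w_{bh}$ changes (8) by $o(1)$, and (2) gives
$$\ln\Theta\le2+\sum_{M'}x_by_h+\sum_Mx_b'y_h'-4-\Bigl(\sum_bx_bx_b'\Bigr)\Bigl(\sum_hy_hy_h'\Bigr)+o(1).$$

Two independent uniform points of simplices, each supported on $n-o(n)$ of $n$ coordinates, have inner product $(1+o(1))/n$ in probability. Hence, outside an event of probability $o(1)$, the three unevaluated terms are asymptotic to $AQ/n$, $PC/n$, and $APCQ/n^2$. Each of these tends to 1, by (1). So outside that event $\Theta\le e^{-1}+o(1)$, uniformly in $A$ and $m$.

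Admissibility requires $L/2\le A\le3n/(L(1+s))$. The integral of $dA/A$ over this range is at most $\ln(1+n/(1+s))$. Since $E(1+s)^{-1}=m/n$, Jensen's inequality bounds its mean by $\ln(1+m)$. The total is therefore at most
$$\bigl(e^{-2}+o(1)\bigr)n^2\sum_{m\le n}\frac{\ln(1+m)}m+o(n^2L^2)=\bigl(\tfrac12+o(1)\bigr)\Bigl(\frac{nL}e\Bigr)^2.\qquad∎$$

For a quantity $f(M)$ attached to stable matchings, write
$$\langle f\rangle=\frac1{nL}\,E\Bigl(\sum_Mf(M);\ \Omega_0\Bigr).$$
This defines a measure of bounded total mass. Let $\nu(M)$ count the stable matchings near $M$.

The next proof uses the rotations of Irving and Leather [3]. Exposed rotations in random instances were counted in [9]. Chin and Michelen [1] also condition on one stable matching and combine short cycles, in their work on the roommates problem.

**Lemma 11.** *The set of $M$ with $\nu(M)>n\sqrt L$ has measure $o(1)$.*

*Proof.* Let $\nu_{kl}(M)$ count the stable $M'$ such that $(M,M')$ has type $(k,l)$. The variable $(1+s)^{-1}$ has a beta distribution, so for $l\ge1$
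$$E(1+s)^{-l}=\prod_{i<l}\frac{m+i}{m+k+i}\le\frac m{m+k}\Bigl(1-\frac kn\Bigr)^{l-1}.$$
We use this when $k\ge l$, and its mirror image when $k<l$. Then (9) gives
$$\langle\nu_{k0}\rangle,\ \langle\nu_{0k}\rangle=O\Bigl(\frac{d_kn}{n-k}\Bigr),\qquad\langle\nu_{kl}\rangle=O\bigl(e^{-kl/(2n)}\bigr)\quad(k,l\ge2).\tag{10}$$
Let $\nu^+(j)=\sum_{k\le j}\nu_{k0}$ and $\nu^-(j)=\sum_{k\le j}\nu_{0k}$. Then $\langle\nu^\pm(j)\rangle=O(j)$ for $1\le j\le n/2$.

We claim that the typical values are smaller. Outside a set of measure $o(1)$,
$$\nu^\pm(j)\le j^{0.98}+j/L\quad\text{for all powers of two }j\text{ in }[L,\,2\sqrt n/L^7].\tag{11}$$
By symmetry between the sexes, it suffices to treat $\nu^+$.

For each boy $b$, look for the first girl after $M(b)$ on his list who prefers him to her husband. If she exists, draw an arrow from $b$ to her husband. Moving the boys along any set of cycles of arrows gives a stable matching. Indeed, no girl gets worse, so a blocking pair would consist of a boy and a girl he has skipped, and she prefers even her former husband to him. Call these matchings *simple*.

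Let $W$ be the number of cycles of arrows of length at most $j$. At most $2^W$ of the matchings counted by $\nu^+(j)$ are simple. Put $i=\lfloor0.2\ln j\rfloor$, and apply (9) to permutations with exactly $i$ cycles, all of lengths between 2 and $j$. This gives
$$\Bigl\langle\binom Wi\Bigr\rangle=O\Bigl(\frac1{i!}\Bigl(\sum_{t=2}^j\frac1t\Bigr)^i\Bigr)=O\Bigl(\frac{(\ln j)^i}{i!}\Bigr).$$
So the set where $W\ge1.4\ln j$ has measure $O(1.2^{-i})=O(j^{-0.03})$. Outside it, $2^W\le j^{0.98}$.

If a stable $M'$ of type $(k,0)$, with $k\le j$, is not simple, then some pair $(b,h)\notin M\cup M'$ has
$$x_b<u_{bh}<x_b',\qquad y_h'<v_{bh}<y_h.$$
Given admissible values and the stability of both matchings, this has probability at most $2PQ$. By (1), $P\le kL^5X'/n$ and $Q\le kL^5Y/n$. The first inequality implies $X'\sim X$, so $PQ=O(j^2L^{10}/n)$. The number of nonsimple $M'$ thus has $\langle\cdot\rangle$-value $O(j^3L^{10}/n)$, and it exceeds $j/L$ only on a set of measure $O(j^2L^{11}/n)$. Summing both exceptional measures over $j$ proves (11).

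It now suffices, by Markov's inequality, to show that $\nu$ has integral $O(n\ln L)$ over the set where (11) holds. By symmetry we consider only types with $k\ge l$.

A near pair with $l=0$ has $(1+s)^{-1}\ge L^{-20}$, which has probability at most $mL^{20}/n$. By (9), such pairs contribute
$$O\Bigl(\sum_m\frac nm\min\Bigl(1,\frac{mL^{20}}n\Bigr)\Bigr)=O(n\ln L).$$
By (10), the types with a given $l\ge2$ contribute $O\bigl((n/l)e^{-l^2/(2n)}\bigr)$. So those with $l\le L$ or $l\ge\sqrt n/L^7$ contribute $O(n\ln L)$ in all. The types with $kl>2n\ln L$ contribute $O\bigl(\sum_ln/(lL)\bigr)=O(n)$.

In the remaining types, $j/2<l\le j$ for some $j$ in (11), and $k\le4n(\ln L)/j$. The matching $M'$ is determined by the two stable matchings obtained by switching $M$ along the down cycles and along the up cycles. So the number of these $M'$ is at most $\sum_j\nu^-(j)\,\nu^+(4n(\ln L)/j)$. Where (11) holds, the integral of this sum is
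$$O\Bigl(\sum_j\bigl(j^{0.98}+j/L\bigr)\frac{n\ln L}j\Bigr)=O(n\ln L).\qquad∎$$

**Theorem 3.** *The ratio $S/(n\ln n)$ tends to $1/e$ in probability.*

*Proof.* On $\Omega_0$, let $S'$ count the stable matchings with $\nu(M)\le n\sqrt L$. Elsewhere put $S'=0$. By Lemma 11, $ES'\sim nL/e$ and $E(S-S')=o(nL)$. Splitting pairs into far and near ones, Lemma 10 gives
$$E(S'^2)\le(1+o(1))(nL/e)^2+n\sqrt L\;ES'=(1+o(1))(ES')^2.$$
Apply Chebyshev's inequality to $S'$ and Markov's inequality to $S-S'$. ∎

## 8. Remarks

Summing Theorem 1 shows that the numbers $N_g$ for any fixed set of girls are within total variation distance $O(1/\ln n)$ of independent Poisson variables with mean $\lambda$. Theorem 2 shows that the upper bound $(1+\epsilon)\ln n$ of [5] does not hold for all girls simultaneously; the correct constant for that purpose is $e$.

We have not determined $\Pr(N_g=k)$ when $k$ has order $L^2$ or more. The proof suggests that the two ends of the process contribute independent Gumbel variables. If so, $\Pr(N_g=k)/p(k)$ should tend to $\Gamma(1+t)^2$ when $k/L^2\to t<1$. This is only a conjecture.

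The convergence in Theorem 3 holds in mean, since $ES\sim nL/e$. By the formula of Lennon and Pittel it fails in mean square. It would be interesting to know the true size of the fluctuations of $S$, and whether they have a limit law.

## References

[1] B. Chin and M. Michelen, "The random stable roommates problem typically has no solution," arXiv:2601.07612 (2026).

[2] D. Gale and L. S. Shapley, "College admissions and the stability of marriage," *American Mathematical Monthly* **69** (1962), 9–15.

[3] R. W. Irving and P. Leather, "The complexity of counting stable marriages," *SIAM Journal on Computing* **15** (1986), 655–667.

[4] D. E. Knuth, *Mariages Stables*, Les Presses de l'Université de Montréal, 1976.

[5] D. E. Knuth, R. Motwani, and B. Pittel, "Stable husbands," *Random Structures and Algorithms* **1** (1990), 1–14; arXiv:math/9201303.

[6] R. Kupfer, "One strategic woman: sharp ranks and a persistent core," arXiv:2611.06175 (2026).

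[7] C. Lennon and B. Pittel, "On the likely number of solutions for the stable marriage problem," *Combinatorics, Probability and Computing* **18** (2009), 371–421.

[8] D. G. McVitie and L. B. Wilson, "The stable marriage problem," *Communications of the ACM* **14** (1971), 486–492.

[9] N. Ndiaye, S. Norin, and A. Vetta, "Descending the stable matching lattice: how many strategic agents are required to turn pessimality to optimality?" arXiv:2007.15748 (2020).

[10] B. Pittel, "The average number of stable matchings," *SIAM Journal on Discrete Mathematics* **2** (1989), 530–549.

[11] B. Pittel, "On likely solutions of a stable marriage problem," *Annals of Applied Probability* **2** (1992), 358–401.

[12] B. Pittel, L. Shepp, and E. Veklerov, "On the number of fixed pairs in a random instance of the stable marriage problem," *SIAM Journal on Discrete Mathematics* **21** (2007), 947–958.

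[13] L. B. Wilson, "An analysis of the stable marriage assignment algorithm," *BIT* **12** (1972), 569–575.
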